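\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Af{\mathbb{A}}
\def\GG{\mathbb{G}}
\def\V{\mathcal{V}}
\def\tV{\widetilde{\mathcal{V}}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\Res{\textup{Res}}
\def\LL{\textup{L}}
\def\An{\textup{A}}
\def\E{\textup{E}}
\def\ii{\mathrm{i}}

\title{Tetrahedra and Rational Elliptic Surfaces\\ with Two Reducible Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

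\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Rudenko found a bijection between generic non-Euclidean tetrahedra and generic rational elliptic surfaces with two fibers of type $I_2$, under which edge lengths and dihedral angles become periods. We extend it to all rational elliptic surfaces with two reducible fibers of arbitrary Kodaira types. The corresponding tetrahedra are the stable torus orbits in the Lagrangian Grassmannian $LG(4,8)$. They include all spherical, Euclidean and hyperbolic tetrahedra, with ideal vertices allowed. We also identify Goncharov's mixed Hodge structure of a non-Euclidean tetrahedron, with integer coefficients, with a relative cohomology group of the surface.
\end{abstract}

\section{Introduction}

\subsection{Lengths and angles as periods}

Let $T$ be a geodesic tetrahedron with vertices $A_1,\dots,A_4$, edge lengths $l_{ij}$ and dihedral angles $\alpha_{ij}$. Rudenko \cite{Rud22} discovered that if $T$ is a generic spherical or hyperbolic tetrahedron, then both sets of numbers are periods of one rational elliptic surface $X_T$. This surface has two fibers $F_1,F_2$ of type $I_2$ and no other reducible fibers. A divisor class $r$ orthogonal to the components of a fiber $F$ has a {\it period} $\Res_F(r)\in\textup{Pic}^0(F)$, its restriction to $F$. The periods on $F_1$ give the lengths and those on $F_2$ give the angles. This explains the Regge symmetry and its extension to the Weyl group $W(D_6)$ found in \cite{DL03}. The same group acts on $6j$ symbols, see \cite{VW26}.

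Genericity fails, for instance, whenever $l_{12}+l_{34}=l_{13}+l_{24}$. In \cite[\S1.1]{Rud22} it is stated without proof that the surface still exists for non-generic $T$, and it is predicted that Euclidean tetrahedra give a fiber of type $III$. In \cite[\S1.3]{Rud22} the problem is posed of extending the bijection to non-generic surfaces and to Euclidean and ideal tetrahedra. We consider it in the following form:
\begin{center}
Which tetrahedra correspond to arbitrary rational elliptic surfaces\\ with two reducible fibers?
\end{center}
The complete answer is Theorem \ref{Main}. We first state what it gives in classical geometry. At an ideal vertex we choose a horosphere and measure signed lengths from it.

\begin{theorem}\label{Real}
Let $T$ be any tetrahedron in $\mathbb S^3$, $\mathbb R^3$ or $\mathbb H^3$, in the last case with $k\geq0$ ideal vertices. There is a rational elliptic surface $X_T$ with fibers $F_1,F_2$ and six orthogonal roots $e_{ij}\in\textup{Pic}(X_T)$ with the following properties. The fiber $F_2$ has type $I_2$, and $\Res_{F_2}(e_{ij})=e^{2\ii(\pi-\alpha_{ij})}$. The type of $F_1$ and the period of $r=\sum n_{ij}e_{ij}$ on it are
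\[
\begin{array}{lll}
I_2, & \Res_{F_1}(r)=\exp\bigl(2\ii\sum n_{ij}l_{ij}\bigr) & \text{in }\mathbb S^3,\\[2pt]
III, & \Res_{F_1}(r)=\sum n_{ij}l_{ij} & \text{in }\mathbb R^3,\\[2pt]
I_{k+2}, & \Res_{F_1}(r)=\exp\bigl(2\sum n_{ij}l_{ij}\bigr) & \text{in }\mathbb H^3.
\end{array}
\]
This period is defined if and only if $\sum_j n_{ij}=0$ for every ideal vertex $A_i$, that is, if and only if $\sum n_{ij}l_{ij}$ does not depend on the horospheres.
\end{theorem}

\subsection{Lagrangian tetrahedra}

A non-Euclidean tetrahedron is described by the Gram matrix $G$ of its vertices, or equivalently by the Gram matrix $G^{-1}$ of its faces. To let both matrices degenerate, we replace $G$ by its graph. Put $I=\{1,2,3,4\}$.

\begin{definition}
A Lagrangian tetrahedron is the row space of a complex $4\times8$ matrix $(C\,|\,G)$ of rank $4$ with $CG^t$ symmetric, considered up to the action $(C\,|\,G)\mapsto(Ct^{-1}\,|\,Gt)$ of invertible diagonal matrices $t$. It is called stable if the columns $C_i,G_i$ satisfy two conditions:
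\begin{enumerate}
\item[\textup{(S1)}] $G_i$ and $C_j$ are linearly independent for $i\neq j$;
\item[\textup{(S2)}] $G_i,G_j,C_k,C_l$ span a space of dimension at least $3$ for $\{i,j,k,l\}=I$.
\end{enumerate}
\end{definition}

For $S\subset I$ let $p_S$ be the determinant whose $i$-th column is $G_i$ for $i\in S$ and $C_i$ for $i\notin S$. A {\it marking} is a choice of square roots $\rho_S$ of the eight numbers $(-1)^{|S|/2}p_S$ with $|S|$ even, see \S\ref{SecMark}.

If $C=1$, we get a quadric $Q\subset\PP^3$ with matrix $G$, together with the coordinate planes $H_1,\dots,H_4$, and the $p_S$ are the principal minors of $G$. For smooth $Q$, stability means that no edge lies in $Q$ and no face touches $Q$ at a vertex. A marking then orders the two rulings of $Q$ and the two points of $Q$ on each edge. So all projective tetrahedra of \cite{Rud22} are stable Lagrangian tetrahedra. A Euclidean tetrahedron, up to similarity, is obtained by taking $G=1$ and letting $C$ be the Gram matrix of the normals to its faces.

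The eight even subsets of $I$ also label eight orthogonal roots $e_S$ of the lattice $\E_8$. In \S\ref{SecLA} we extend the length function $\LL_T$ and the angle function $\An_T$ of \cite{Rud22} to marked Lagrangian tetrahedra. They are defined on sublattices of $e_I^\perp$ and $e_\varnothing^\perp$.

\subsection{Lagrangian tetrahedra and generalized $D_6$-surfaces}\label{SecIntro3}

A {\it generalized $D_6$-surface} is a rational elliptic surface with a zero section and an ordered pair $F_1,F_2$ of distinct reducible fibers. There is no condition on their types or on the other fibers. Markings of such surfaces are defined in \S\ref{SecW}.

To a Lagrangian tetrahedron $T$ we attach the polynomial of bidegree $(2,2)$
\begin{equation}\label{d}
d(u,v)=\det(G_1+uC_2,\ G_2+uC_1,\ G_3+vC_4,\ G_4+vC_3).
\end{equation}
Let $X_T$ be the Jacobian fibration of the pencil of curves
\begin{equation}\label{pencil}
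\zeta^2=d(u,v),\qquad uv=\lambda,
\end{equation}
and let $F_1,F_2$ be its fibers over $\lambda=\infty$ and $\lambda=0$. For a non-Euclidean tetrahedron, the surface $\zeta^2=d$ parametrizes the oriented complex tetrahedra that share the lengths $l_{13},l_{14},l_{23},l_{24}$ with $T$. Its branch curve is the classical relation between the diagonals of a quadrilateral, see \cite{Izm15}. We will see that the Weierstrass equation of $X_T$ does not depend on the numbering of the vertices, and that the general curve (\ref{pencil}) has genus one exactly when $T$ is stable.

\begin{theorem}\label{Main}
The construction $T\mapsto(X_T,F_1,F_2)$ gives a bijection between stable marked Lagrangian tetrahedra and isomorphism classes of marked generalized $D_6$-surfaces. The equalities $\Res_{F_1}=\LL_T$ and $\Res_{F_2}=\An_T$ hold on the entire domains of the period maps. The action of $W(D_6)$ on generic marked tetrahedra extends to all stable ones, and the bijection is equivariant.
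\end{theorem}

A generic marked surface is determined by its periods \cite[\S3.5]{Rud22}, so on generic tetrahedra this is Rudenko's bijection. Our proof uses neither his theorem nor the Torelli theorem. We show that the quotient of the variety of stable tetrahedra by a three-dimensional torus is normal and finite over the space of Weierstrass equations, and we compute its fibers by simultaneous resolution.

The kind of fiber that occurs can be read from the vanishing of the $p_S$. Let $P_T\subset[0,1]^4$ be the convex hull of the indicator vectors of the sets $S$ with $p_S\neq0$.

\begin{theorem}\label{Types}
Let $T$ be stable, and let $\delta$ be the least number with $(\delta,\delta,\delta,\delta)\in P_T$. The type of $F_1$ is given by the table
\[
\begin{array}{c|cccccc}
\delta&0&1/4&1/3&1/2&2/3&3/4\\ \hline
F_1&I_n&III&IV&I_n^*&IV^*&III^*
\end{array}
\]
The fiber $F_1$ has exactly two components if and only if $p_1p_2p_3p_4\neq0$. The same holds for $F_2$ with $p_{I\smallsetminus S}$ in place of $p_S$.
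\end{theorem}

Goncharov \cite{Gon99} attached to a non-Euclidean tetrahedron the mixed Hodge structure $H^3(\PP^3\smallsetminus Q,\bigcup H_i)$, which has the volume among its periods. An isomorphism with the relative cohomology of $X_T$ was announced in \cite[\S1.3]{Rud22}; we know of no published proof. We obtain one with integer coefficients, and we allow ideal vertices.

\begin{theorem}\label{Hodge}
Let $T$ be given by a smooth quadric $Q$ transversal to all faces and edges. Let $\widetilde\PP$ be the blow-up of $\PP^3$ at the vertices lying on $Q$, if there are any. Let $\widetilde Q$ be the strict transform of $Q$, and let $\widetilde H$ be the preimage of $\bigcup H_i$. There is an isomorphism of mixed Hodge structures
\[
H^3(\widetilde\PP\smallsetminus\widetilde Q,\widetilde H;\Z)\cong H^2(X_T\smallsetminus F_2,F_1;\Z).
\]
\end{theorem}

The announcement has the two fibers in the opposite order, which gives the Poincar\'e dual structure.

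\begin{example}
For the regular Euclidean tetrahedron, Theorem \ref{Real} and Lemma \ref{Trivial} show that the reducible fibers other than $F_1,F_2$ have root lattices $A_3$ and $A_2$. Since the Euler characteristic is $12$, the singular fibers are $III,I_2,I_3,I_4$. For a general plane $K\subset\C^4$, the Lagrangian subspace $K\oplus K^\perp$ has $p_S\ne0$ exactly when $|S|=2$, and gives a surface with two fibers of type $I_0^*$.
\end{example}

\subsection{Notation and conventions}

The ground field is $\C$. Elliptic surfaces are smooth and relatively minimal; we refer to \cite{SS10} for their basic properties. Root lattices are negative definite. We write $p_{ij}$ for $p_{\{i,j\}}$, and so on. When $i,j,k,l$ occur together, $\{i,j,k,l\}=I$. The group $H^*(X\smallsetminus D,D')$ is the cohomology of $X\smallsetminus D$ relative to $D'\smallsetminus D$.

\section{Trigonometry of Lagrangian tetrahedra}

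\subsection{Marked tetrahedra}\label{SecMark}

Let $\V$ be the affine cone over $LG(4,8)$ in the Pl\"ucker embedding. It has dimension $11$. We regard a matrix $(C\,|\,G)$ as a point of $\V$, and write $\V^s\subset\V\smallsetminus0$ for the stable locus. The matrices
\[
g=\textup{adj}(C)\,G,\qquad h=\textup{adj}(G)\,C
\]
are symmetric, and by Cramer's rule their entries are Pl\"ucker coordinates. We have
\begin{equation}\label{minors}
g_{ii}=p_i,\quad h_{ii}=p_{I\smallsetminus i},\quad g_{ii}g_{jj}-g_{ij}^2=p_\varnothing p_{ij},\quad h_{kk}h_{ll}-h_{kl}^2=p_Ip_{ij}.
\end{equation}
By homogeneity it suffices to check the identities for $g$ when $C=1$ and those for $h$ when $G=1$, where they are clear.

Let $\tV\to\V$ be the finite cover obtained by adjoining the eight square roots $\rho_S$.

\begin{lemma}\label{Normal}
The variety $\tV$ is normal and irreducible. The functions $p_S$ with $|S|$ odd have reduced zero divisors on $\tV$, with no common components.
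\end{lemma}
\begin{proof}
The Grassmannian $LG(4,8)$ is projectively normal and its Picard group is generated by $\mathcal O(1)$. So $\C[\V]$ is factorial, and the $p_S$, being of degree one, are distinct primes. Adjoining square roots of distinct primes gives a domain, which is normal by Serre's criterion and is unramified away from these primes.
\end{proof}

Let $\GG=(\C^\times)^5$. An element $(t_0,t_1,\dots,t_4)$ acts on $\V$ by $G_i\mapsto t_iG_i$, $C_i\mapsto t_i^{-1}C_i$, followed by multiplication of the Pl\"ucker vector by $t_0^2t_1t_2t_3t_4$. It multiplies $p_S$ by the square of $t_0\prod_{i\in S}t_i$. We let it multiply $\rho_S$ by $t_0\prod_{i\in S}t_i$.

\begin{definition}
A marked Lagrangian tetrahedron is a $\GG$-orbit in $\tV\smallsetminus0$.
\end{definition}

We use the letter $T$ both for an orbit and for a point of it. The group acts on $(\rho_\varnothing,\rho_I)$ through the surjection
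\[
\mu=(\mu_1,\mu_2)=(t_0,\ t_0t_1t_2t_3t_4)\colon\GG\longrightarrow(\C^\times)^2 .
\]
Its kernel $\GG_0$ is a three-dimensional torus.

\subsection{The lattice $\E_8$}\label{SecE8}

We recall the description in \cite[\S2.2]{Rud22}. Given eight orthogonal roots in a lattice of type $E_8$, call four of them a {\it block} if their half-sum lies in the lattice. There are $14$ blocks, the complement of a block is a block, and the lattice is generated by the eight roots and the half-sums of the blocks.

Let $\E_8$ be the lattice with orthogonal roots $e_\varnothing,e_{ij},e_I$ whose blocks are
\begin{equation}\label{blocks}
\{e_{ij},e_{ik},e_{jk},e_\varnothing\},\qquad\{e_{ij},e_{jk},e_{kl},e_{li}\}
\end{equation}
and their complements. Put $\E_7^{\LL}=e_I^\perp$ and $\E_7^{\An}=e_\varnothing^\perp$. Besides the roots $e_S$ which they contain, the first lattice needs as generators only the four {\it face roots} $\frac12(e_{ij}+e_{ik}+e_{jk}+e_\varnothing)$, and the second only the four {\it vertex roots} $\frac12(e_{ij}+e_{ik}+e_{il}+e_I)$. The group of isometries fixing $e_I$ and $e_\varnothing$ is $W(D_6)$.

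\subsection{Length function and angle function}\label{SecLA}

Suppose first that all $p_S$ are nonzero. Choose square roots of the $g_{ii}$ and $h_{ii}$, and put
\begin{equation}\label{phi}
\varphi_{ij}=\frac{g_{ij}+\rho_\varnothing\rho_{ij}}{\sqrt{g_{ii}}\sqrt{g_{jj}}},\qquad
\psi_{ij}=\frac{h_{kl}+\rho_I\rho_{ij}}{\sqrt{h_{kk}}\sqrt{h_{ll}}}.
\end{equation}
For $r=\frac12\sum n_Se_S$ in $\E_7^{\LL}$, respectively in $\E_7^{\An}$, define
\[
\LL_T(r)=\prod_{i<j}\varphi_{ij}^{n_{ij}},\qquad \An_T(r)=\prod_{i<j}\psi_{ij}^{n_{ij}}.
\]
Each auxiliary square root occurs to an even power. Hence these are $\GG$-invariant rational functions on $\tV$. They are the functions of \cite[\S2.3]{Rud22}, written in coordinates. By (\ref{minors}),
\begin{equation}\label{Le}
\LL_T(e_{ij})=\frac{g_{ij}+\rho_\varnothing\rho_{ij}}{g_{ij}-\rho_\varnothing\rho_{ij}},\qquad
\An_T(e_{ij})=\frac{h_{kl}+\rho_I\rho_{ij}}{h_{kl}-\rho_I\rho_{ij}}.
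\end{equation}

For an arbitrary $T\in\tV\smallsetminus0$ we put
\begin{equation}\label{limit}
\LL_T(r)=
\begin{cases}
\lim\limits_{T'\to T}\LL_{T'}(r)\in\C^\times&\text{if }\rho_\varnothing\neq0,\\[6pt]
\lim\limits_{T'\to T}\dfrac{\LL_{T'}(r)-1}{2\rho_\varnothing(T')}\in\C&\text{if }\rho_\varnothing=0,
\end{cases}
\end{equation}
for those $r$ for which the limit exists in the indicated group. In the second case $\GG$ rescales all values by a common factor, as one expects of Euclidean lengths. We define $\An_T(r)$ in the same way, using $\rho_I$.

\begin{lemma}\label{Determined}
A marked tetrahedron with all $p_S\neq0$ and $h_{34}\neq0$ is determined, among such tetrahedra, by $\LL_T$ and $\An_T$.
\end{lemma}
\begin{proof}
Using $\GG$, arrange that $C=1$, $\rho_\varnothing=1$ and $g_{ii}=1$. Then $g_{ij}\pm\rho_{ij}=\varphi_{ij}^{\pm1}$. The function $\LL_T$ gives the squares of the $\varphi_{ij}$ and their products around the faces. This determines the $\varphi_{ij}$ up to factors $t_it_j$ with $t_i=\pm1$, which come from $\GG$. Only the sign of $\rho_I$ remains. Changing it inverts $\An_T(e_{12})$, which differs from $\pm1$ by (\ref{Le}).
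\end{proof}

\section{Surfaces with two reducible fibers and their periods}

\subsection{Weierstrass equations and markings}\label{SecW}

Let $\Af^8$ be the space of equations
\begin{equation}\label{W}
y^2=x^3+w_2x^2+w_4x+w_6,\qquad w_2\in\langle1,\lambda^2\rangle,\quad w_4\in\langle\lambda,\lambda^2,\lambda^3\rangle,\quad w_6\in\langle\lambda^2,\lambda^3,\lambda^4\rangle .
\end{equation}
Near $\lambda=\infty$ we use the coordinates $1/\lambda$, $x/\lambda^2$, $y/\lambda^3$. Let $\B\subset\Af^8$ be the open set where the discriminant is not identically zero.

For $\beta\in\B$ the Weierstrass surface $\overline X_\beta$ is singular at the origins of the fibers over $0$ and $\infty$. The discriminant vanishes at both places, so it has no zero of order $12$. Therefore the equation is minimal and $\overline X_\beta$ has only rational double points. Its minimal resolution $X_\beta$ is a generalized $D_6$-surface, with $F_1$ over $\infty$ and $F_2$ over $0$.

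Every generalized $D_6$-surface has an equation (\ref{W}). Indeed, place the two fibers over $\infty$ and $0$. There is a unique shift of $x$ by a quadratic polynomial in $\lambda$ which moves both singular points to the origin and removes the linear term of $w_2$. It follows also that the isomorphisms between the surfaces $X_\beta$ are given by the action of $(\C^\times)^2$:
\begin{equation}\label{iso}
w_{2k}(\lambda)\mapsto\mu_2^{2k}w_{2k}(\lambda\mu_1/\mu_2),\qquad(\lambda,x,y)\mapsto(\lambda\mu_2/\mu_1,\ \mu_2^2x,\ \mu_2^3y).
\end{equation}

Let $f$ be the class of a fiber and $s_0$ the zero section. The lattice $E(X)=f^\perp/f$ has type $E_8$. Let $R\subset E(X)$ be the root lattice spanned by the components of all fibers. Let $R_1,R_2$ be its irreducible summands belonging to $F_1,F_2$.

\begin{definition}
A lattice marking of $X$ is an isometry $m\colon\E_8\to E(X)$ with $m(e_I)\in R_1$ and $m(e_\varnothing)\in R_2$, considered up to composition with the Weyl group $W(R)$. A marking is a lattice marking together with an isomorphism of algebraic groups $\textup{Pic}^0(F_i)\cong\C^\times$ for each $F_i$ of multiplicative type.
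\end{definition}

For generic surfaces this agrees with \cite[\S3.1]{Rud22}. The group $W(D_6)$ acts on the lattice markings of $X$. The action is transitive, because $W(R_i)$ is transitive on the roots of $R_i$.

Let $\B^\circ\subset\B$ be the Zariski open set where the only singularities of $\overline X_\beta$ are two nodes. It is nonempty by Bertini's theorem. Over $\B^\circ$ the lattice markings form an unramified Galois covering
$\M\to\B^\circ$ with group $W(D_6)$.

\subsection{Period maps}\label{SecPer}

Write $w_2=\rho_2^2+\rho_1^2\lambda^2$. The image $\overline F_i\subset\overline X_\beta$ of $F_i$ is the cubic $y^2=x^2(x+\rho_i^2)$. Its smooth locus is the group $\textup{Pic}^0(\overline F_i)=\textup{Pic}^0(F_i)$. On it consider the function
\begin{equation}\label{theta}
\vartheta=\frac{x}{y-\rho_ix},\qquad\text{so that}\qquad1+2\rho_i\vartheta=\frac{y+\rho_ix}{y-\rho_ix}.
\end{equation}
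If $\rho_i\neq0$, the fiber is multiplicative and $1+2\rho_i\vartheta$ is an isomorphism onto $\C^\times$. The two signs of $\rho_i$ give the two such isomorphisms. If $\rho_i=0$, then $\vartheta$ is an isomorphism onto $\C$. Thus a marking of $X_\beta$ is a lattice marking together with a choice of $\rho_1,\rho_2$. The isomorphism (\ref{iso}) multiplies $\rho_i$ by $\mu_i$.

A class $r\in R_i^\perp$ is represented by a line bundle which descends to a neighborhood of $\overline F_i$. Its restriction is a smooth point $\Res_{F_i}(r)$ of $\overline F_i$. On a marked surface we view $\Res_{F_i}$ as a homomorphism from $m^{-1}(R_i^\perp)\subset\E_8$ to $\C^\times$ or $\C$. It does not change when $m$ is composed with an element of $W(R)$.

The following lemma is familiar for cycles of rational curves, see \cite{Loo81}.

\begin{lemma}\label{Trivial}
A root $r\in R_i^\perp$ has trivial period on $F_i$ if and only if $r\in R$.
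\end{lemma}
\begin{proof}
A class in $R\cap R_i^\perp$ is supported on other fibers, so its period is trivial. Conversely, let $D\in f^\perp$ represent a root $r\notin R$. An effective divisor in $f^\perp$ is supported on fibers, so no class $\pm D+nf$ is effective. Since $K_X=-f$ and $\chi(D)=\chi(D-f)=0$, both $\mathcal O(D)$ and $\mathcal O(D-f)$ have no cohomology. Hence $\mathcal O(D)|_{F_i}$ has no nonzero section and is nontrivial.
\end{proof}

\subsection{Specialization of markings}

\begin{proposition}\label{Special}
Let $\beta\in\B$ and let $\U\subset\B$ be a small ball around $\beta$. There is a bijection between the connected components of $\M|_{\U\cap\B^\circ}$ and the lattice markings of $X_\beta$, compatible with $W(D_6)$ and with the isomorphisms \textup{(\ref{iso})}. Suppose that $(\beta_n,m_n)$ lie in the component corresponding to $m$, that $\beta_n\to\beta$, and that $m(r)\in R_i^\perp$. Then the points $\Res_{F_i}(m_n(r))$ of the Weierstrass cubics converge to $\Res_{F_i}(m(r))$.
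\end{proposition}
\begin{proof}
Let $\mathcal W$ be a small neighborhood of $\beta$ in the space of all equations $y^2=x^3+w_2x^2+w_4x+w_6$ with $\deg w_{2k}\leq2k$. We use two known results.

First, $\mathcal W$ maps submersively to the product of the versal deformation spaces of the singular points of $\overline X_\beta$. Indeed, contracting $s_0$ gives a del Pezzo surface of degree one with rational double points. All its small deformations are given by such equations, and there are no local-to-global obstructions to deforming it \cite[\S3]{HP10}.

Second, this product is the germ of $\mathfrak h/W(R)$, where $\mathfrak h=R\otimes\C$, and its pullback to $\mathfrak h$ has a simultaneous minimal resolution \cite{Bri71,Slo80,KM92}. So $\widetilde{\mathcal W}=\mathcal W\times_{\mathfrak h/W(R)}\mathfrak h$ is smooth over $\mathfrak h$ and carries a smooth family of surfaces. For $z\in\widetilde{\mathcal W}$ over $\beta'$, parallel transport gives an isometry $\iota_z\colon E(X_{\beta'})\to E(X_\beta)$. By the same theory, $\iota_z$ maps the root lattice of $X_{\beta'}$ onto the span of the roots of $R$ orthogonal to the image of $z$ in $\mathfrak h$. Moreover, $\iota_{wz}=w\iota_z$ for $w\in W(R)$, up to the Weyl group of the root lattice of $X_{\beta'}$.

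Send $(\beta',m')\in\M|_{\U\cap\B^\circ}$ to the lattice marking $\iota_zm'$ of $X_\beta$. This map does not depend on $z$. It is locally constant and has the stated compatibilities. It is surjective because $W(D_6)$ acts transitively on its target.

Suppose that two components have the same image. Since $\U\cap\B^\circ$ is connected, they contain markings $m',m''$ over one point $\beta'$, which we may take arbitrarily close to $\beta$. Choose representatives that agree on $e_I$ and $e_\varnothing$. Then $\iota_zm''=w\iota_zm'$, where $w\in W(R)$ fixes $r_1=\iota_zm'(e_I)$ and $r_2=\iota_zm'(e_\varnothing)$. The preimage of $\langle r_1,r_2\rangle^\perp\subset\mathfrak h$ in $\widetilde{\mathcal W}$ is a smooth germ containing $z$ and $wz$. Join these points by a short path in it which avoids the mirrors of all other roots. The image of the path in $\mathcal W$ is a loop of surfaces with exactly two nodes, and transport along it carries $m''$ to $m'$. A coordinate change close to the identity, depending continuously on the point of the loop, moves the nodes over $\infty$ and $0$ and restores the form (\ref{W}). We obtain a loop in $\U\cap\B^\circ$ with the same monodromy. So the two components coincide.

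Finally, a line bundle of class $m(r)$ extends to the family over $\widetilde{\mathcal W}$. It has degree zero on the exceptional curves in $F_i$ and the singularity is rational, so it is trivial on a neighborhood of these curves in the family. It therefore descends to the Weierstrass family near $\overline F_i$. Its restrictions to the cubics form a continuous section of their smooth loci, which proves the last claim.
\end{proof}

\begin{corollary}\label{Connected}
The space $\M$ is connected.
\end{corollary}
\begin{proof}
The surface $y^2=x^3+\lambda x$ has fibers $III^*$ and $III$. Here $R_1=m(\E_7^{\An})$, so $m$ carries $W(D_6)$ into $W(R_1)$, and there is only one lattice marking. Thus $\M$ is connected over a nonempty open subset of the connected space $\B^\circ$.
\end{proof}

\section{Correspondence between tetrahedra and generalized $D_6$-surfaces}

\subsection{Proof of Theorem \ref{Main}}

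We deduce the theorem from three propositions, which are proved in \S\S\ref{SecCon}--\ref{SecGen}.

\begin{proposition}\label{Phi}
The Jacobian of \textup{(\ref{pencil})} is given by a polynomial map $\Phi\colon\V\to\Af^8$ with $w_2=p_I+p_\varnothing\lambda^2$. This map is equivariant with respect to $\mu$ and invariant under permutations of the vertices.
\end{proposition}

\begin{proposition}\label{Finite}
We have $\Phi^{-1}(\B)=\V^s$. The $\GG_0$-orbits in $\V^s$ are closed, and the map $\V^s/\GG_0\to\B$ is finite and surjective.
\end{proposition}

For a point $T$ of the preimage $\tV^s$ of $\V^s$ we take $\rho_1=\rho_\varnothing$ and $\rho_2=\rho_I$ on $X_T$. Let $\tV^\circ\subset\tV^s$ be the set where all $p_S\neq0$ and $\Phi(T)\in\B^\circ$. It is open, dense and connected, by Proposition \ref{Finite} and Lemma \ref{Normal}.

\begin{proposition}\label{Generic}
The map $\Phi$ has a continuous lift $\tV^\circ\to\M$, $T\mapsto m_T$, which does not depend on the signs of $\rho_\varnothing,\rho_I$, and for which $\Res_{F_1}=\LL_T$ and $\Res_{F_2}=\An_T$.
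\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}]
The group $\GG$ is connected and $\M\to\B^\circ$ is a covering, so the lift is equivariant with respect to $\mu$. Let $\N$ be the quotient of $\tV^s$ by $\GG_0$ and by the sign changes of $\rho_\varnothing,\rho_I$. It is normal, irreducible, and finite and surjective over $\B$. Choose a dense Zariski open set $\B'\subset\B^\circ$ over which $\N$ is \'etale and consists of classes of points of $\tV^\circ$ with $h_{34}\neq0$. We get a map of coverings
\begin{equation}\label{NM}
\N|_{\B'}\longrightarrow\M|_{\B'}.
\end{equation}
Suppose that $T$ and $T'$ have the same image. After sign changes they have the same $\rho_\varnothing,\rho_I$, and hence the same length and angle functions. By Lemma \ref{Determined} they differ by an element of $\GG$. This element fixes $\rho_\varnothing,\rho_I\neq0$, so it lies in $\GG_0$. Thus (\ref{NM}) is injective, and by Corollary \ref{Connected} it is an isomorphism.

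Now let $\beta\in\B$ be arbitrary and let $\U$ be a small ball around it. The preimage of $\U$ in $\N$ has one component for each point over $\beta$. Since $\N$ is normal, each component remains connected after restriction to $\U\cap\B'$. The same is true for the components of the manifold $\M|_{\U\cap\B^\circ}$. By (\ref{NM}) and Proposition \ref{Special}, the points of $\N$ over $\beta$ correspond bijectively to the lattice markings of $X_\beta$.

A $\GG_0$-orbit in $\tV^s$ is a point of $\N$ together with square roots of $p_\varnothing$ and $p_I$. Hence $\tV^s/\GG_0$ is in bijection with the set of pairs consisting of $\beta\in\B$ and a marking of $X_\beta$. This bijection is equivariant for $\GG/\GG_0=(\C^\times)^2$. Passing to orbits and using (\ref{iso}), we obtain the bijection of the theorem.

Let $T\in\tV^s$ have the lattice marking $m$, and let $m(r)\in R_1^\perp$. If $T'\in\tV^\circ$ is close to $T$, then $m_{T'}$ lies in the component corresponding to $m$. By Proposition \ref{Generic}, the value of $\vartheta$ on the period of $m_{T'}(r)$ is $(\LL_{T'}(r)-1)/2\rho_\varnothing(T')$. By Proposition \ref{Special} this tends to the value of $\vartheta$ on the period of $m(r)$. Comparing (\ref{limit}) with (\ref{theta}), we see that $\LL_T(r)$ exists and equals $\Res_{F_1}(r)$. The same argument applies to $F_2$.

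Finally, $\N$ is the normalization of $\B$ in the Galois covering $\M|_{\B'}$. So the action of $W(D_6)$ extends to a regular action on $\N$, and then to $\tV^s/\GG_0$, fixing $\rho_\varnothing,\rho_I$. It commutes with $(\C^\times)^2$. On generic tetrahedra $w$ replaces $\LL_T,\An_T$ by $\LL_T\circ w^{-1},\An_T\circ w^{-1}$, as in \cite{Rud22}. The bijection is equivariant by Proposition \ref{Special}.
\end{proof}

\subsection{The Weierstrass equation of a tetrahedron}\label{SecCon}

\begin{proof}[Proof of Proposition \ref{Phi}]
Expanding (\ref{d}) and putting $uv=\lambda$, we find $d=au^2+2bu+c+2b'v+a'v^2$, where
\[
a=-p_{34},\quad a'=-p_{12},\quad b=h_{12}+g_{34}\lambda,\quad b'=h_{34}+g_{12}\lambda,\quad c=p_I+c_1\lambda+p_\varnothing\lambda^2,
\]
and $c_1$ is the coefficient of $uv$ in $d$. So (\ref{pencil}) is the double cover of $\PP^1$ defined by the quartic
\begin{equation}\label{quartic}
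au^4+2bu^3+cu^2+2\lambda b'u+\lambda^2a'.
\end{equation}
The classical formula for its Jacobian, by the resolvent cubic, gives
\begin{equation}\label{Jac}
y^2=(x+c)(x^2-4aa'\lambda^2)+4\lambda bb'x+4\lambda^2(ab'^2+a'b^2).
\end{equation}
The cubic and the quartic have the same discriminant. In the coordinate $x+c_1\lambda/3$ this equation has the form (\ref{W}), and this defines $\Phi$. An element of $\GG$ replaces $d(u,v)$ by $\mu_2^2\,d(u/t_1t_2,v/t_3t_4)$, which gives the equivariance.

The characters $\mu_1,\mu_2$ are symmetric in $t_1,\dots,t_4$. So it suffices to prove the invariance under permutations on the set $C=1$, $g_{ii}=1$, whose $\GG$-orbits are dense. Put $\Delta=\det G$ and $N=g_{13}g_{24}+g_{14}g_{23}$. Then $a=g_{34}^2-1$, $a'=g_{12}^2-1$, $c_1=4g_{12}g_{34}-2N$, and
\[
h_{12}=ag_{12}+g_{13}g_{23}+g_{14}g_{24}-Ng_{34},\qquad h_{34}=a'g_{34}+g_{13}g_{14}+g_{23}g_{24}-Ng_{12}.
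\]
Substitute $x=2\lambda Z$ and $y=2\lambda\eta$, where $Z=\xi-g_{12}g_{34}$. Equation (\ref{Jac}) becomes
\[
\eta^2=(2\lambda Z+c)(Z^2-aa')+2bb'Z+ab'^2+a'b^2=U_2\lambda^2+2U_1\lambda+U_0.
\]
Collecting terms and using (\ref{minors}), we get
\begin{align*}
U_2&=\xi^2-(g_{34}^2-a)(g_{12}^2-a')=\xi^2-1,\\
U_1&=(\xi+g_{12}g_{34}-N)(Z^2-aa')+h_{12}(g_{12}\xi-g_{34})+h_{34}(g_{34}\xi-g_{12})\\
&=(\xi^2-1)(\xi-g_{12}g_{34}-N)+\xi\sum_{i<j<k}g_{ij}g_{ik}g_{jk}-\sum_i\prod_{j\neq i}g_{ij},\\
\Delta U_0&=(\Delta Z+h_{12}h_{34})^2-(h_{12}^2-\Delta a)(h_{34}^2-\Delta a')\\
&=(\Delta\xi+h_{12}h_{34}-\Delta g_{12}g_{34})^2-h_{11}h_{22}h_{33}h_{44}.
\end{align*}
By Jacobi's identity $h_{ij}h_{kl}-h_{il}h_{jk}=\Delta(g_{ij}g_{kl}-g_{il}g_{jk})$, the expression $h_{12}h_{34}-\Delta g_{12}g_{34}$ is symmetric in the four indices. Hence $U_0,U_1,U_2$ are symmetric. So is the normalized coordinate $x+c_1\lambda/3=2\lambda\bigl(\xi-\frac13(g_{12}g_{34}+N)\bigr)$, and the invariance follows.
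\end{proof}

\begin{lemma}\label{Two}
Suppose that $\Phi(T)\in\B$. The fiber $F_1$ has exactly two components if and only if $\prod g_{ii}\neq0$. The fiber $F_2$ has exactly two components if and only if $\prod h_{ii}\neq0$.
\end{lemma}
\begin{proof}
A fiber has two components exactly when the singular point on it is a node. The quadratic part of the right-hand side of (\ref{Jac}) at $x=\lambda=0$ has discriminant
\[
16(h_{12}^2-p_Ia)(h_{34}^2-p_Ia')=16\,h_{11}h_{22}h_{33}h_{44}.
\]
At $\lambda=\infty$ one replaces $h_{12},h_{34},p_I$ by $g_{34},g_{12},p_\varnothing$.
\end{proof}

\subsection{Stability and finiteness}

Here we prove Proposition \ref{Finite}. Let $K=K(u,v)\subset\C^4$ be the space of linear relations among the four columns in (\ref{d}). Call a vector $z\neq0$ {\it special} if $z_1z_2=z_3z_4=0$.

\begin{lemma}\label{Kernel}
The polynomial $d$ vanishes to order at least two at $(u,v)$ if and only if $\dim K\geq2$ or $K$ contains a special vector. If $\dim K$ is constant along a smooth curve with tangent vector $(\dot u,\dot v)$, then $\dot uz_1z_2+\dot vz_3z_4$ vanishes on $K$.
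\end{lemma}
\begin{proof}
The matrix in (\ref{d}) is $G+CM$, where $M$ is symmetric and $z^tMz=2(uz_1z_2+vz_3z_4)$. Replacing $G$ by $G+CM$, we may work at $u=v=0$. If $y^tG=0$, then $GC^ty=CG^ty=0$. Since $(C\,|\,G)$ has rank $4$, the map $y\mapsto C^ty$ is an isomorphism from the left kernel of $G$ onto $K$. Under it the pairing $y^tC\dot Mz$ between the two kernels becomes the restriction of the form $\dot M$ to $K$. This pairing vanishes along any curve of constant rank. If $\dim K=1$, it is a nonzero multiple of the derivative of $d$. If $\dim K\geq2$, that derivative is zero.
\end{proof}

\begin{lemma}\label{Stable}
We have $\Phi(T)\in\B$ if and only if $T$ is stable. In that case $d$ has no multiple factor.
\end{lemma}
\begin{proof}
The quartic (\ref{quartic}) has a multiple root at $u=\infty$ for all $\lambda$ exactly when $d$, as a form of bidegree $(2,2)$, vanishes to order at least two at $(\infty,0)$. The substitution $(C_i,G_i)\mapsto(-G_i,C_i)$ for $i=1,2$ preserves the Lagrangian condition and replaces $u$ by $-1/u$. By Lemma \ref{Kernel}, the multiple root occurs exactly when $C_1,C_2,G_3,G_4$ span a space of dimension at most $2$, or some pair $C_i,G_j$ with $i\leq2<j$ is dependent. Every failure of stability takes this form after a permutation. By Proposition \ref{Phi}, $\Phi(T)\notin\B$ if $T$ is not stable.

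Let $T$ be stable. By the above and its analogue at $(0,\infty)$, the quartic is nonzero and has no multiple root at $0$ or $\infty$. Any other multiple root over $\overline{\C(\lambda)}$ gives a multiple factor of $d$, because $\C(\lambda)[u^{\pm1}]$ is a localization of $\C[u,v]$. It remains to exclude such a factor.

At a general point of a multiple component, $K$ contains a special vector. This follows directly from Lemma \ref{Kernel} if $\dim K=1$. If $\dim K\geq2$, the lemma shows that $z_1z_2$ and $z_3z_4$ are linearly dependent on $K$, so they have a common zero. Thus, after renumbering, infinitely many points $(u,v)$ admit a nontrivial relation
\[
z_1(G_1+uC_2)+z_3(G_3+vC_4)=0.
\]
By (S1) we have $z_1z_3\neq0$, so different points give non-proportional relations among $G_1,C_2,G_3,C_4$. This contradicts (S2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Finite}]
Suppose that $p\in\V\smallsetminus0$ is fixed by a nontrivial subgroup $(t^{n_1},\dots,t^{n_4})$ of $\GG_0$. After a permutation $n_1+n_2\neq0$. Then $d$ depends only on $uv$, so $d=c$, and (\ref{Jac}) reads
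\begin{equation}\label{fixed}
y^2=x^2(x+c).
\end{equation}
Hence $p$ is not stable. So all orbits in $\V^s=\Phi^{-1}(\B)$ have dimension $3$. Since $\Phi$ is constant on orbit closures, they are closed, and $\V^s/\GG_0$ is a geometric quotient of dimension $8$.

We claim that $0$ is the only closed orbit in $\Phi^{-1}(0)$. The components of $\Phi$ are homogeneous of positive degree. So the claim implies that $\C[\V]^{\GG_0}$ is finite over $\C[\Af^8]$, and surjectivity then follows by comparing dimensions.

Let $p\neq0$ have a closed orbit and let $\Phi(p)=0$. The nonzero Pl\"ucker coordinates of $p$ correspond to the bases of $\C^4$ formed by columns of $(C\,|\,G)$. By Lemma \ref{Stable} one of two cases occurs.
\begin{enumerate}
\item[(a)] The columns $G_i,C_j$ are dependent. The relations among the eight columns are the vectors $(G^ty,-C^ty)$, so the row space contains a nonzero vector supported on the columns $C_i,G_j$. Hence every basis contains at least one of $C_i,G_j$ and at most one of $G_i,C_j$. Take the subgroup $t_i=t$, $t_j=t^{-1}$.
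\item[(b)] The columns $G_i,G_j,C_k,C_l$ span a space of dimension at most $2$. Every basis contains at most two of them. Take the subgroup $t_i=t_j=t$, $t_k=t_l=t^{-1}$.
\end{enumerate}
In both cases all nonzero coordinates of $p$ have weight at most $0$. The limit as $t\to\infty$ exists, is fixed by the subgroup, and lies in the orbit of $p$. So $p$ itself is fixed, and we may assume (\ref{fixed}). Since $\Phi(p)=0$, the cubic is a cube, and therefore $d=c=0$.

By Lemma \ref{Kernel}, $K$ now contains a special vector at a general point of the plane. After renumbering, $G_1+uC_2$ and $G_3+vC_4$ are dependent for all $u,v$. Hence $G_1=C_2=0$, or $G_3=C_4=0$, or these four columns lie on one line. In each case the corresponding subgroup from (a) or (b) has only negative weights on $p$. So $0$ lies in the closure of the orbit, a contradiction.
\end{proof}

\subsection{The periods of a generic tetrahedron}\label{SecGen}

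Here we prove Proposition \ref{Generic}. Let $T\in\tV^\circ$. We construct eight orthogonal roots in $E(X_T)$, find their blocks, and then compare the periods with $\LL_T$ and $\An_T$.

The right-hand side of (\ref{Jac}), multiplied by $a=\rho_{34}^2$, equals
\[
\bigl(a(x+c)-b^2\bigr)(x^2-4aa'\lambda^2)+(bx+2a\lambda b')^2.
\]
So $X_T$ has the section
\[
P_{34}\colon\qquad x=\frac{b^2}a-c,\qquad y=\frac{bx+2a\lambda b'}{\rho_{34}}.
\]
Its coordinates are polynomials of degrees at most $2$ and $3$, so it is disjoint from $s_0$. By (\ref{minors}), in the local coordinates on the two fibers,
\begin{equation}\label{values}
x=\frac{g_{33}g_{44}}a,\quad\frac yx=\frac{g_{34}}{\rho_{34}}\quad\text{on }\overline F_1;\qquad\quad
x=\frac{h_{11}h_{22}}a,\quad\frac yx=\frac{h_{12}}{\rho_{34}}\quad\text{on }\overline F_2.
\end{equation}
In particular it misses both nodes.

For each edge fix a renumbering of the vertices which makes it the edge $34$. Since $\Phi$ is symmetric, we get six sections $P_{ij}$ of the same surface. Put $\epsilon_{ij}=[P_{ij}]-[s_0]$. This is a root orthogonal to $R$. Let $\epsilon_I,\epsilon_\varnothing$ be the classes of the components of $F_1,F_2$ which meet $s_0$. All eight classes vary continuously over the connected space $\tV^\circ$. By (\ref{values}), (\ref{theta}) and (\ref{Le}),
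\begin{equation}\label{edge}
\Res_{F_1}(\epsilon_{ij})=\LL_T(e_{ij}),\qquad\Res_{F_2}(\epsilon_{ij})=\An_T(e_{ij}),\qquad\Res_{F_1}(\epsilon_\varnothing)=\Res_{F_2}(\epsilon_I)=1.
\end{equation}

\begin{lemma}
The assignment $e_S\mapsto\epsilon_S$ extends to an isometry $m_T\colon\E_8\to E(X_T)$.
\end{lemma}
\begin{proof}
Changing the sign of $\rho_{ij}$ does not change the surface. It replaces $P_{ij}$ by its inverse in the group law, and hence $\epsilon_{ij}$ by $-\epsilon_{ij}$. It fixes the other seven classes. The intersection numbers are constant on $\tV^\circ$, so the eight roots are orthogonal.

Their blocks are also constant on $\tV^\circ$. Take one of the seven blocks not containing $\epsilon_I$, and let $k_i$ be the number of its edges at the vertex $i$. The period of its half-sum on $F_1$ is a single-valued holomorphic function on $\tV^\circ$. By (\ref{edge}) and (\ref{phi}) the square of this function is
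\[
\prod(g_{ij}+\rho_\varnothing\rho_{ij})^2\Big/\prod_ip_i^{k_i},
\]
where the first product runs over the edges of the block. By Lemma \ref{Normal}, a loop around the divisor $p_i=0$ shows that $k_i$ is even. Thus the edges form a triangle or a quadrilateral, and the block is one of the seven sets (\ref{blocks}). Hence the two lattices have the same blocks.
\end{proof}

The sections $P_{ij}$ do not involve $\rho_\varnothing$ or $\rho_I$, so neither does $m_T$. The next lemma completes the proof of Proposition \ref{Generic}.

\begin{lemma}
We have $\Res_{F_1}(m_T(r))=\LL_T(r)$ for the face roots, and $\Res_{F_2}(m_T(r))=\An_T(r)$ for the vertex roots.
\end{lemma}
\begin{proof}
Let $r$ be a face root. By (\ref{edge}) the equality holds up to a sign, which is constant on $\tV^\circ$. Suppose that the sign is negative.

Let $T_0$ be the regular spherical tetrahedron with edge $\pi/3$. Thus $C=1$, $g_{ii}=1$, $g_{ij}=1/2$, $\rho_\varnothing=1$ and $\rho_{ij}=\ii\sqrt3/2$. All $p_S$ are nonzero, so $T_0$ is stable, and $F_1,F_2$ have type $I_2$ by Lemma \ref{Two}. Moreover, $\LL_{T_0}(r)=e^{\ii\pi}=-1$. Choose a sequence in $\tV^\circ$ converging to $T_0$ whose lattice markings lie in one component as in Proposition \ref{Special}. The corresponding marking $m$ of $X_{T_0}$ has $\Res_{F_1}(m(r))=1$. By Lemma \ref{Trivial}, $m(r)\in R$. But $R_2=\Z\,m(e_\varnothing)$ is an orthogonal summand of $R$, so $r\cdot e_\varnothing$ must be even. Since $r\cdot e_\varnothing=-1$, this is a contradiction.

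For the vertex roots apply the same argument to $F_2$, exchanging $C$ with $G$ and $\rho_\varnothing$ with $\rho_I$ in $T_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{Types} and Theorem \ref{Real}}

\begin{proof}[Proof of Theorem \ref{Types}]
The statement about two components is Lemma \ref{Two}.

The group $\GG$ multiplies each Pl\"ucker coordinate by $t_0^2\prod t_i^{2n_i}$ for some weight $n\in[0,1]^4$. The weight of $p_S$ is the indicator vector of $S$. The convex hull of the weights of the nonzero coordinates of $T$ is $P_T$. Indeed, its vertices come from torus-fixed points in the orbit closure of $T$ in $LG(4,8)$, and these are coordinate Lagrangian subspaces.

Say that a function of degree $k>0$ in $\C[\V]^{\GG_0}$ has {\it slope} $\sigma$ if $\GG$ multiplies it by $\mu_1^{2k(1-\sigma)}\mu_2^{2k\sigma}$. Such functions are spanned by the Pl\"ucker monomials of average weight $(\sigma,\sigma,\sigma,\sigma)$. So $\delta$ is the least slope of a function not vanishing at $T$. By the proof of Proposition \ref{Finite}, such a function satisfies a monic homogeneous equation over $\C[\Af^8]$. Hence some monomial of the same slope in the coefficients of (\ref{W}) does not vanish at $T$. So the least slope is attained by one of these coefficients. By (\ref{iso}), the coefficient of $\lambda^j$ in $w_{2k}$ has slope $(2k-j)/2k$. Therefore
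\[
\delta=\min_k\frac{\textup{ord}_\infty w_{2k}}{2k},\qquad\text{where }\ \textup{ord}_\infty w_{2k}=2k-\deg w_{2k}.
\]

If $p_\varnothing\neq0$, then $\delta=0$ and $F_1$ is multiplicative. Otherwise $\textup{ord}_\infty w_2\geq2$. Pass to the short form $y^2=x^3+w_4'x+w_6'$. Replacing $(w_2,w_4,w_6)$ by $(w_2,w_4',w_6')$ does not change the minimum, and the minimum is less than $1$ because the equation is minimal. So $\delta=\min(\frac14\textup{ord}_\infty w_4',\frac16\textup{ord}_\infty w_6')$, and Tate's algorithm gives the table. Type $II$ is irreducible, and type $II^*$ leaves no room for $R_2$. The proof for $F_2$ is the same, with $\lambda=0$ and the greatest slope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Real}]
We first describe the marked tetrahedron in each geometry.

In $\mathbb S^3$ take $C=1$, $g_{ii}=1$ and $g_{ij}=\cos l_{ij}$. Put $\rho_\varnothing=1$, $\rho_{ij}=\ii\sin l_{ij}$ and $\rho_I>0$. Then $\varphi_{ij}=e^{\ii l_{ij}}$.

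In $\mathbb H^3$ take $C=1$, and let $G$ be the Gram matrix of future-pointing vertex vectors $v_i$ for a form of signature $(1,3)$. Normalize $g_{ii}=1$ at a finite vertex. At an ideal vertex scale $v_i$ so that the chosen horosphere is $\langle\,\cdot\,,v_i\rangle=1/2$. Put $\rho_\varnothing=1$, $\rho_{ij}>0$ and $\rho_I/\ii>0$. Then $g_{ij}+\rho_{ij}=e^{l_{ij}}$ for every edge.

In $\mathbb R^3$ take $G=1$, and let $C$ be the Gram matrix of the gradients of the barycentric coordinates. Then $p_\varnothing=0$, all entries of $g=\textup{adj}(C)$ are equal to $\gamma=(6\,\textup{Vol}\,T)^{-2}$, and $p_{ij}=\gamma l_{ij}^2$. Put $\rho_I=1$ and $\rho_{ij}=\ii\sqrt\gamma\,l_{ij}$.

In all three cases $p_S\neq0$ for $|S|\geq2$. So $T$ is stable and $F_2$ has type $I_2$. The matrix $h$ is the Gram matrix of suitably scaled inward normals to the faces. Hence
\[
\psi_{ij}=-\cos\alpha_{ij}+\ii\sin\alpha_{ij}=e^{\ii\theta_{ij}},\qquad\theta_{ij}=\pi-\alpha_{ij}.
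\]
Theorem \ref{Main} now gives the periods on $F_2$.

If there are no ideal vertices, $F_1$ has two components by Lemma \ref{Two}. It has type $III$ in the Euclidean case and type $I_2$ otherwise. The non-Euclidean periods follow from the values of $\varphi_{ij}$. In the Euclidean case (\ref{Le}) and (\ref{limit}) give $\LL_T(e_{ij})=\rho_{ij}/g_{ij}=\ii\gamma^{-1/2}l_{ij}$, and we rescale the isomorphism $\textup{Pic}^0(F_1)\cong\C$.

Suppose that $T$ is hyperbolic with $k$ ideal vertices. Since $p_\varnothing\neq0$, the fiber $F_1$ has type $I_n$ for some $n$. In the lattice $R_1$, of type $A_{n-1}$, there are $2(n-2)$ roots $r$ with $r\cdot e_I=-1$, and together with $e_I$ they generate $R_1$. By Lemma \ref{Trivial} applied to $F_2$, they are exactly the roots
\[
\tfrac12(\pm e_{ij}\pm e_{ij'}\pm e_{ij''}+e_I)\quad\text{with}\quad\pm\theta_{ij}\pm\theta_{ij'}\pm\theta_{ij''}\in2\pi\Z,
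\]
where $j,j',j''$ are the three indices other than $i$. At a finite vertex the three numbers $\theta$ are the sides of a nondegenerate spherical triangle, so there is no solution. At an ideal vertex they lie in $(0,\pi)$ and add up to $2\pi$, so the solutions are the two choices of equal signs. Hence $n=k+2$, and $\sum n_{ij}e_{ij}$ is orthogonal to $R_1$ exactly when $\sum_jn_{ij}=0$ at every ideal vertex. For such a class the vanishing factors $\sqrt{g_{ii}}$ in (\ref{phi}) cancel, and $\LL_T$ equals $\exp(2\sum n_{ij}l_{ij})$.
\end{proof}

\section{The mixed Hodge structure of a tetrahedron}

We prove Theorem \ref{Hodge}. Its hypothesis says that $C=1$ and $p_S\neq0$ for $|S|\geq2$, so $T$ is stable. Let $q(z)=z^tGz$ and consider the family of quadrics
\[
\mathcal Q=\{q(z)+2uz_1z_2+2vz_3z_4=0\}\subset\Af^2\times\PP^3,
\]
whose discriminant is $d(u,v)$. We compute one cohomology group of $\mathcal Q$ by projecting it to each factor. All the isomorphisms below come from the standard operations on constructible complexes of abelian groups. After tensoring with $\mathbb Q$ they lift to mixed Hodge modules \cite{Sai90}, so they respect mixed Hodge structures.

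Let $J=Rj_*\Z$, where $j\colon\C^\times\to\Af^1$ is the inclusion. Then
\begin{equation}\label{zero}
R\Gamma_c(\Af^1,J)=R\Gamma(\PP^1\smallsetminus0,\infty)=0.
\end{equation}
For a variety $Z$ over $\Af^2$, let $\Gamma(Z)$ be the compactly supported cohomology complex of the pullback of $J\boxtimes J$ to $Z$. By the K\"unneth formula, $\Gamma(\Af^2)=\Gamma(\Af^2\times\PP^2)=0$.

\subsection{The projection to $\Af^2$}

\begin{lemma}\label{H1}
We have $\Gamma(\mathcal Q)\cong R\Gamma(X_T\smallsetminus F_2,F_1)(-1)[-2]$.
\end{lemma}
\begin{proof}
A singular point of $\mathcal Q$ would satisfy $z_1z_2=z_3z_4=0$, so it would lie on one of the edges $13,14,23,24$. The restriction of the equation to these edges does not depend on $(u,v)$, so they meet every quadric of the family transversally. Hence $\mathcal Q$ is smooth, and a point $O\in Q\cap(A_1A_3)$ is a smooth point of every quadric.

In coordinates with $O=(1:0:0:0)$ the equation is $z_0\ell+\kappa=0$. Here $\ell$ and $\kappa$ are a linear and a quadratic form in the other three coordinates, and $\ell\ne0$ for all $(u,v)$. Let $Y=\{\ell=\kappa=0\}\subset\Af^2\times\PP^2$. This is a smooth surface, since a relation $z_0\,d\ell+d\kappa=0$ at a point of $Y$ would give a singular point of $\mathcal Q$. The usual projection of a quadric from a point identifies the blow-up of $\mathcal Q$ along $\Af^2\times O$ with the blow-up of $\Af^2\times\PP^2$ along $Y$. Both centers are smooth of codimension two. The blow-up formula and the projection formula give
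\[
\Gamma(\mathcal Q)\oplus\Gamma(\Af^2)(-1)[-2]\cong\Gamma(\Af^2\times\PP^2)\oplus\Gamma(Y)(-1)[-2].
\]
Thus $\Gamma(\mathcal Q)\cong\Gamma(Y)(-1)[-2]$.

The surface $Y$ parametrizes the lines through $O$ on the quadrics. Over $d\neq0$ it is the double cover $\zeta^2=d$. By Lemma \ref{Stable}, $d$ is reduced. So the surface $\zeta^2=d$ is normal, and $Y\to\Af^2$ is finite outside finitely many points, over which its fiber is a line. By adjunction $K_Y=0$. Hence $Y$ is the minimal resolution of $\zeta^2=d$.

Extend the double cover to $\PP^1\times\PP^1$. Its branch curve is reduced of bidegree $(2,2)$, because $p_\varnothing\neq0$. So the cover has only rational double points. The curves $uv=\lambda$ form an anticanonical pencil on its minimal resolution. Since $aa'\neq0$, this pencil has four simple base points, lying over $(\infty,0)$ and $(0,\infty)$. Blowing them up gives a relatively minimal elliptic surface with a section and with generic fiber (\ref{pencil}). This surface is therefore $X_T$. We conclude that $X_T\smallsetminus F_1$ is the union of $Y$ and four affine lines, each of which meets $F_2$ transversally in one point.

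Let $J'$ be the derived direct image of $\Z$ from $X_T\smallsetminus F_2$ to $X_T$. Then
\[
R\Gamma(X_T\smallsetminus F_2,F_1)=R\Gamma_c(X_T\smallsetminus F_1,J')=R\Gamma_c(Y,J'),
\]
because the four lines contribute nothing by (\ref{zero}). The polynomials $d(u,0)$ and $d(0,v)$ have discriminants $4h_{11}h_{22}$ and $4h_{33}h_{44}$, and constant term $p_I$. So their roots are simple and nonzero. Thus $Y\to\Af^2$ is transversal to both axes and to the origin, and $J'|_Y$ is the pullback of $J\boxtimes J$. Hence $R\Gamma_c(Y,J')=\Gamma(Y)$.
\end{proof}

\subsection{The projection to $\PP^3$}

\begin{lemma}\label{H2}
We have $\Gamma(\mathcal Q)\cong R\Gamma(\widetilde\PP\smallsetminus\widetilde Q,\widetilde H)(-1)[-1]$.
\end{lemma}
\begin{proof}
Take the direct image with compact supports to $\PP^3$. The fiber of $\mathcal Q$ over a point of $\bigcup H_i$ is invariant under translations in $u$ or in $v$. By (\ref{zero}) the stalk at such a point is zero. So we may restrict to the torus $\mathbb T=\PP^3\smallsetminus\bigcup H_i$, where we put $z_4=1$.

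In the coordinates $u'=-2uz_1z_2$ and $v'=-2vz_3z_4$ the equation of $\mathcal Q$ is $u'+v'=q(z)$. On $\mathbb T\times\Af^2$ the pullback of $J\boxtimes J$ is the derived direct image of $\Z$ from the complement of the axes, so it is the same in both coordinate systems. By base change, our direct image is $q^*R\sigma_!(J\boxtimes J)$, where $\sigma(u',v')=u'+v'$.

There is a distinguished triangle $\Z\to J\to\Z_{\{0\}}(-1)[-1]$, and $R\sigma_!(\Z\boxtimes J)=0$ by (\ref{zero}). Hence $R\sigma_!(J\boxtimes J)=J(-1)[-1]$, and
\[
\Gamma(\mathcal Q)\cong R\Gamma_c(\mathbb T,q^*J)(-1)[-1].
\]
Since $Q$ is smooth, $q^*J$ is the derived direct image of $\Z$ from $\mathbb T\smallsetminus Q$.

The divisor $\widetilde Q\cup\widetilde H$ has normal crossings. Away from the exceptional planes this is the transversality hypothesis. On an exceptional plane it holds because the tangent plane of $Q$ at the vertex contains no edge. Therefore extension by zero across $\widetilde H$ commutes with the derived direct image across $\widetilde Q$. This gives $R\Gamma_c(\mathbb T,q^*J)=R\Gamma(\widetilde\PP\smallsetminus\widetilde Q,\widetilde H)$.
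\end{proof}

Theorem \ref{Hodge} follows by comparing the cohomology in degree $4$ in Lemmas \ref{H1} and \ref{H2}.

\end{document}
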